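\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lem}[theorem]{Lemma.}
\newtheorem{prop}[theorem]{Proposition.}
\newtheorem{coro}[theorem]{Corollary.}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark.}
\newtheorem{example}[theorem]{Example.}
\newtheorem{defi}[theorem]{Definition.}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\medskip}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Vbar}{\overline{\mathcal V}_{R,k}}

\title{A Generic Decomposition of $\VIC$-modules over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

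\begin{document}
\maketitle

\begin{abstract}
We transfer the M\"obius idempotents used by Bouc and by Co\c{s}kun and Muslumov for biset functors to the general linear groups over an arbitrary finite ring $R$. Over any field in which $|R|$ is invertible, we show that every finitely generated $\VIC(R)$-module has finite length up to modules that vanish in large degrees. The simple objects are indexed by a finite $R$-module, a submodule, and a simple representation of the automorphism group of this pair.

As an application, the dimension of a finitely generated $\VI(R)$-, $\VIC(R)$- or $\SI(R)$-module in degree $n$ is eventually a polynomial in $q_1^n,\dots,q_s^n$, where the $q_i$ are the orders of the simple $R$-modules. In positive characteristic, this extends Nagpal's theorem on $\VI$-modules over finite fields to all three categories and to finite rings. The condition on the characteristic is necessary.
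\end{abstract}

\section{Introduction}

Representation stability studies compatible sequences of representations of a family of groups. For the symmetric groups, a basic theorem says that the dimension of a finitely generated FI-module over any field is eventually a polynomial in the degree \cite{CEFN}. For general linear and symplectic groups over a finite ring $R$, the corresponding categories are $\VI(R)$, $\VIC(R)$ and $\SI(R)$. Putman and Sam proved that their module categories are locally noetherian and applied this to the homology of congruence subgroups \cite{PS1,PS2}. Noetherianity leaves two questions open. What are the dimensions of a finitely generated module in large degrees, and from which simple pieces is it built?

Answers are known mainly for $R=\FF_q$. In characteristic zero, Gan and Watterlond proved representation stability for $\VI$- and $\VIC$-modules \cite{GW1,GW2}. Nagpal answered both questions for $\VI(\FF_q)$ in every characteristic not dividing $q$ \cite{N1,N2}. For finite rings, the methods of Sam and Snowden \cite{SS} show that the dimension of a finitely generated $\VI(R)$-module is eventually of the form $\sum_jp_j(n)j^n$, with undetermined polynomials $p_j$. Functors defined on \emph{all} linear maps, a more restrictive structure, were treated by Kuhn \cite{Ku} for finite fields and by Djament and Gaujal \cite{DG} for finite rings. In characteristic zero one can also use interpolation categories \cite{Kn}, and the derived category of $\VI(\FF_p)$-modules has been studied in \cite{BBPSW,Xu}. To our knowledge, in positive non-describing characteristic the two questions have remained open for $\VIC$ and $\SI$, even over a finite field, and for $\VI$ over rings such as $\ZZ/p^2$.

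In this paper we answer both questions for $\VI(R)$ and $\VIC(R)$, for every finite ring $R$ and every field $k$ in which $|R|$ is invertible. For $\SI(R)$ we answer the first and prove finite length.

The method comes from the decomposition of $p$-biset functors by Bouc \cite{Bo} and its fibered form by Co\c{s}kun and Muslumov \cite{CM}. There one first discards everything that comes from proper subgroups. One then applies M\"obius inversion to commuting idempotents indexed by normal subgroups, and obtains idempotents that annihilate a transitive biset unless its kernel satisfies a containment condition. We truncate permutation modules in the same two directions, and we realize the idempotents in the group algebra of a unipotent subgroup of $\GL_n(R)$. Their vanishing property isolates a single coefficient of an arbitrary vector, with no appeal to semisimplicity.

To a finite $R$-module $E$, a submodule $D$, and a simple module $V$ over $k\Aut(E,D)$ we attach a $\VIC(R)$-module $L_{E,D,V}$. Our main result, Theorem~\ref{main}, states that every finitely generated $\VIC(R)$-module has a finite filtration whose nonnegligible quotients agree in large degrees with modules $L_{E,D,V}$, and that
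\[
(E,D,V)\longmapsto L_{E,D,V}
\]
induces a bijection on isomorphism classes onto the simple objects. The $\VI(R)$-modules among them include all those with $D=0$, and these are the only composition factors of $\VI(R)$-modules.

As an application, if $M$ is a finitely generated module over $\VI(R)$, $\VIC(R)$ or, for commutative $R$, $\SI(R)$, then
\[
\dim_kM_n=P(q_1^n,\dots,q_s^n)\qquad(n\gg0).
\]
Here $P$ is a polynomial with rational coefficients and $q_1,\dots,q_s$ are the orders of the simple $R$-modules. For $\VI(R)$ and $\VIC(R)$ we obtain a formula for the class of $M_n$ in the Grothendieck group, analogous to Harman's theorem for FI-modules \cite{Ha}. See Section~\ref{apps}.

Two further ideas have precedents. Describing a distinguished submodule as an intersection of kernels follows James \cite{Ja}. Generating it by alternating sums over cubes follows the work of Camina and Evans \cite{CE} and of Gray \cite{Gr} on infinite permutation modules.

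\section{Preliminaries}

This section fixes notation and recalls the one result from representation stability that the proofs use. Throughout, $R$ is a finite ring, not necessarily commutative, and $k$ is a field with $|R|\in k^\times$. Unless stated otherwise, $R$-modules are finite left modules, so their orders are invertible in $k$. We put $G_n=\GL_n(R)$ and write $\mu$ for the M\"obius function of a lattice of submodules.

\begin{nothing}{\bf $\VIC$-modules.}
The category $\VIC(R)$ has objects $0,1,2,\dots$. A morphism $d\to n$ is a pair $(y,x)$ of matrices over $R$, of sizes $n\times d$ and $d\times n$, with $xy=1$. A $\VIC(R)$-module is a functor from $\VIC(R)$ to $k$-vector spaces. It is \emph{finitely generated} if it is a quotient of a finite direct sum of the modules $P_d=k[\mathrm{Hom}(d,-)]$.

By the Krull--Schmidt theorem the kernel of $x$ is free. Hence $G_n$ is transitive on $\mathrm{Hom}(d,n)$, with stabilizer $G_{n-d}$. A $\VIC(R)$-module is therefore the same as a sequence of $kG_n$-modules $M_n$ with $G_n$-equivariant maps $\iota:M_n\to M_{n+1}$, such that the block $1_n\times G_r$ acts trivially on $\iota^r(M_n)$ for all $n$ and $r$.

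The category $\VI(R)$ has the same objects, and its morphisms are the matrices $y$ that have a left inverse. The forgetful functor $\VIC(R)\to\VI(R)$ is full. We use it to regard $\VI(R)$-modules as $\VIC(R)$-modules, which changes neither submodules nor finite generation.
\end{nothing}

\begin{theorem}\label{noeth}{\rm(Putman and Sam \cite{PS2}; see \cite{PS1} for commutative $R$.)}
Over any noetherian coefficient ring, every submodule of a finitely generated $\VIC(R)$-module is finitely generated.
\end{theorem}

\begin{nothing}{\bf The generic category.}
A $\VIC(R)$-module $M$ is \emph{negligible} if $M_n=0$ for $n\gg0$. Let $\Vbar$ be the Serre quotient of the category of $\VIC(R)$-modules by the negligible ones. Two modules are isomorphic in $\Vbar$ exactly when their truncations to degrees $n\ge n_0$ are isomorphic for some $n_0$. The finitely generated modules form a full subcategory of $\Vbar$, called the \emph{generic category}.
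\end{nothing}

\begin{nothing}{\bf Tuples.}
Let $E$ be an $R$-module. We view the elements of $E^n$ as columns, on which $G_n$ acts, and we write $[z]$ for the basis element of $k[E^n]$ given by $z\in E^n$. The space $k[E^n]$ is the group algebra of $E^n$, so $[z][z']=[z+z']$, and $G_n$ acts by algebra automorphisms. Concatenation of tuples identifies $k[E^n]\otimes k[E^r]$ with $k[E^{n+r}]$. For a submodule $S\le E$ put
\[
u_S=\frac1{|S|}\sum_{s\in S}[s]\in k[E],\qquad e_S=u_S^{\otimes n}\in k[E^n],
\]
where $n$ will be clear from the context. Then $e_Sf=0$ if and only if $f$ maps to zero in $k[(E/S)^n]$.

A tuple $z\in E^n$ is \emph{generating} if its entries generate $E$. Its module of relations is
\[
\Rel(z)=\{r\in R^{1\times n}\mid rz=0\}.
\]
The quotient $R^{1\times n}/\Rel(z)$ is isomorphic to the submodule generated by the entries of $z$. The group $\Aut(E)$ commutes with $G_n$ and acts freely on generating tuples. Two generating tuples lie in the same $\Aut(E)$-orbit exactly when they have the same relations.
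\end{nothing}

\section{Truncated Modules $K_{E,D}$}

We introduce a family of $\VIC(R)$-modules large enough to contain all the $P_d$. From each we remove the part that is visible on a proper submodule or a proper quotient of $E$. The goal of the section is to show that what remains has a single generator in large degrees.

\begin{defi}
Let $D\le E$ be $R$-modules. We define $F_{E,D}(n)=k[E^n]$, with transition map
\[
\iota(f)=f\otimes u_D.
\]
This is a $\VIC(R)$-module because $G_r$ fixes $u_D^{\otimes r}$. A $\VIC(R)$-module is \emph{bounded} if it is a subquotient of a finite direct sum of modules of this form.
\end{defi}

We also use the map $\sigma(f)=f\otimes[0]$, which is the transition map of $F_{E,0}$. The module $F_{E,0}$ is a $\VI(R)$-module. It is finitely generated, since a tuple of length greater than $|E|$ has two equal entries and so is $G_n$-conjugate to a tuple ending in $0$.

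For a finite right $R$-module $A$ and a left $R$-module $A'$, let $T_{A,A'}(n)=k[A^n\times A'^n]$. Here $A^n$ consists of rows, the action is $g(x,y)=(xg^{-1},gy)$, and the transition maps append zeros.

\begin{lem}\label{bounded}
The modules $T_{A,A'}$ and all finitely generated $\VIC(R)$-modules are bounded.
\end{lem}

\begin{proof}
Let $k'$ be a finite extension of $k$ containing a primitive $|R|$-th root of unity. The group $\widehat A=\mathrm{Hom}(A,k'^\times)$ is a left $R$-module via $(r\lambda)(a)=\lambda(ar)$. The pairing $\langle x,\lambda\rangle=\prod_i\lambda_i(x_i)$ on $A^n\times\widehat A^n$ is perfect and satisfies $\langle xg,\lambda\rangle=\langle x,g\lambda\rangle$. Hence the Fourier transform
\[
[x]\longmapsto|A|^{-n}\sum_{\lambda\in\widehat A^n}\langle x,\lambda\rangle[\lambda]
\]
is a $G_n$-isomorphism $k'[A^n]\to k'[\widehat A^n]$. It turns the map appending a zero into the map $f\mapsto f\otimes u_{\widehat A}$. Therefore
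\[
k'\otimes T_{A,A'}\cong k'\otimes F_{\widehat A\oplus A',\widehat A}.
\]
Restricting scalars embeds $T_{A,A'}$ in a finite direct sum of copies of $F_{\widehat A\oplus A',\widehat A}$. Finally, $P_d$ is the submodule of $T_{R^{d\times1},R^{1\times d}}$ spanned by the pairs with $xy=1$.
\end{proof}

\begin{nothing}
Let $J_E(n)\subseteq k[E^n]$ be the span of the generating tuples, and put
\[
K_E(n)=\{f\in J_E(n)\mid e_Sf=0\text{ for every submodule }0\ne S\le E\}.
\]
Both spaces are stable under $G_n\times\Aut(E)$. Both conditions persist when $f$ is replaced by $f\otimes f'$ for any $f'\in k[E^r]$. So for every $D\le E$ these spaces form submodules
\[
K_{E,D}\subseteq J_{E,D}\subseteq F_{E,D}.
\]
\end{nothing}

\begin{lem}\label{lower}
The quotient $F_{E,D}/K_{E,D}$ embeds in a finite direct sum of modules $F_{E',D'}$ with $|E'|<|E|$. If $D=0$, all the $D'$ can be taken to be $0$.
\end{lem}

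\begin{proof}
For $0\ne S\le E$, reduction modulo $S$ is a morphism $F_{E,D}\to F_{E/S,(D+S)/S}$. For a proper submodule $E_1<E$, consider the map that keeps the terms of $f\in k[E^n]$ lying in $E_1^n$ and multiplies them by $|D:D\cap E_1|^n$. It is a morphism $F_{E,D}\to F_{E_1,D\cap E_1}$. The common kernel of all these morphisms is $K_{E,D}$.
\end{proof}

The next lemma allows us to pass from $\VIC$ to $\VI$. On the truncated module, the map $\sigma$ can be recovered from $\iota$ and the group action.

\begin{lem}\label{pad}
For a column $b\in R^n$, let $g_b\in G_{n+1}$ act by $g_b(z,w)=(z+bw,w)$. Then for every $f\in K_E(n)$,
\[
\sigma(f)=\frac{|D|}{|R|^n}\sum_{b\in R^n}g_b(f\otimes u_D).
\]
\end{lem}

\begin{proof}
For fixed $w\in E$, the tuple $bw$ runs uniformly over $(Rw)^n$. So the right hand side equals $\sum_{w\in D}(e_{Rw}f)\otimes[w]$. Every term with $w\ne0$ vanishes.
\end{proof}

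\begin{nothing}{\bf Cubes.}\label{cubes}
Let $\mathcal A$ be the set of simple submodules of $E$, in a fixed order, and let $m=|\mathcal A|$. Choose $0\ne t_S\in S$ for each $S\in\mathcal A$, and set
\[
\theta=\bigotimes_{S\in\mathcal A}\big([0]-[t_S]\big)\in k[E^m].
\]
Every nonzero submodule $S'$ contains some $t_S$, so $e_{S'}\theta=0$. For each generating tuple $z\in E^n$ we therefore have a nonzero element
\[
\zeta_z=[z]\otimes\theta\in K_E(n+m).
\]
A \emph{cube} in $k[E^n]$ is an element
\[
[z]\prod_{S\in\mathcal A}\big([0]-[s_S]\big),\qquad z\in E^n,\ s_S\in S^n.
\]
Its \emph{vertices} are the tuples $z_T=z+\sum_{S\in T}s_S$ for $T\subseteq\mathcal A$. We call it \emph{good} if all its vertices are generating.

For the rest of this section we identify $f$ with $\sigma(f)$. All the algebras $k[E^n]$ then lie in one algebra, on which $G=\bigcup_nG_n$ acts.
\end{nothing}

\begin{lem}\label{good}
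The elements $\zeta_z$ all lie in one $G$-orbit. The $kG$-module $Z$ that they span contains every good cube.
\end{lem}

\begin{proof}
If $z$ and $z'$ are generating tuples, then $z'=az$ and $z=a'z'$ for suitable matrices $a$ and $a'$. Apply the elementary operations $(z,0)\mapsto(z,z')\mapsto(0,z')$ to coordinates not occupied by $\theta$. Together with permutations of coordinates, they carry $\zeta_z$ to $\zeta_{z'}$.

Now take a good cube in $k[E^n]$, with the notation of \ref{cubes}. Add $m$ coordinates indexed by $\mathcal A$. Let $\tau_S\in E^{n+m}$ have entry $t_S$ in the coordinate $S$ and zeros elsewhere. Substituting
\[
[0]-[s_S]=\big([0]-[\tau_S]\big)-[s_S]\big([0]-[\tau_S-s_S]\big)
\]
in each factor writes the cube as
\[
\sum_{T\subseteq\mathcal A}(-1)^{|T|}[z_T]\prod_{S\notin T}\big([0]-[\tau_S]\big)\prod_{S\in T}\big([0]-[\tau_S-s_S]\big).
\]
Since $S=Rt_S$, there are columns $b_S\in R^n$ with $s_S=b_St_S$. Define $g_T\in G_{n+m}$ by
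\[
g_T(v,w)=\Big(v-\sum_{S\in T}b_Sw_S,\ w\Big).
\]
It fixes $z_T$ and the $\tau_S$ with $S\notin T$, and it sends $\tau_S$ to $\tau_S-s_S$ for $S\in T$. Hence the term indexed by $T$ is $\pm g_T\zeta_{z_T}\in Z$.
\end{proof}

\begin{theorem}\label{cyclic}
Let $z$ be a generating tuple of $E$. For all sufficiently large $N$, the $kG_N$-module $K_E(N)$ is generated by $\zeta_z$, padded with zeros.
\end{theorem}

\begin{proof}
Let $f\in K_E(n)$. We claim that $f\otimes[h]\in Z$ for every tuple $h$ of elements of $E$. We argue by downward induction on the submodule $C$ generated by the entries of $h$. Put
\[
\theta_C=\bigotimes_{S\in\mathcal A,\ S\not\le C}\big([0]-[t_S]\big),
\]
where an empty tensor product is $1$. Since $f\in K_E(n)$, we have
\[
f=f\prod_{S\in\mathcal A,\ S\le C}(1-e_S),\qquad 1-e_S=\frac1{|S|^n}\sum_{s\in S^n}\big([0]-[s]\big).
\]
It follows that $f\otimes[h]\otimes\theta_C$ is a linear combination of cubes. Each of their vertices has the form $(z'+c,h,w)$, with $z'$ in the support of $f$ and $c\in C^n$. Such a tuple is generating, because $h$ generates $C$ and $z'+c$ generates $E$ modulo $C$. So $f\otimes[h]\otimes\theta_C\in Z$ by Lemma~\ref{good}.

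On the other hand, expanding $\theta_C$ gives $f\otimes[h]$ plus terms $\pm f\otimes[(h,w)]$ in which $w$ has an entry outside $C$. There are no such terms when $C=E$, and otherwise they lie in $Z$ by induction. This proves the claim. Taking $h$ empty gives $f\in Z$.

By Theorem~\ref{noeth}, the submodule $K_{E,0}$ of $F_{E,0}$ has finitely many generators. Each lies in $Z=kG\zeta_z$, and hence in $kG_N\zeta_z$ for large $N$.
\end{proof}

\section{Idempotents of unipotent group algebras}

In this section we construct the M\"obius idempotents. We then use them to show that the generator of Theorem~\ref{cyclic} can be extracted from any nonzero vector of $J_E(n)$.

\begin{nothing}
Fix $n,m\ge0$. For an $m\times n$ matrix $a$, let $t_a\in G_{n+m}$ act by $t_a(z,w)=(z,w+az)$. These elements form an abelian group whose order is invertible in $k$. For a submodule $B\le R^{1\times n}$, let $\varepsilon_B\in kG_{n+m}$ be the average of the $t_a$ over all $a$ whose rows lie in $B$. Then
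\[
\varepsilon_B\,\varepsilon_{B'}=\varepsilon_{B+B'}.
\]
We set
\[
\varphi_B=\sum_{B\le B'\le R^{1\times n}}\mu(B,B')\,\varepsilon_{B'}.
\]
\end{nothing}

\begin{lem}\label{vanish}
We have $\varphi_B\varepsilon_C=\varphi_B$ if $C\le B$, and $\varphi_B\varepsilon_C=0$ otherwise. Consequently, for any $R$-module $E'$ and any $z'\in E'^n$,
\[
\varphi_B\,\sigma^m[z']=0\quad\text{unless}\quad\Rel(z')\le B.
\]
\end{lem}

\begin{proof}
The case $C\le B$ is clear. If $C\not\le B$, write
\[
\varphi_B\varepsilon_C=\sum_{B''\ge B+C}\Big(\sum_{B'\ge B,\ B'+C=B''}\mu(B,B')\Big)\varepsilon_{B''}.
\]
Weisner's theorem says that in a finite lattice $\sum_{x\vee c=\hat1}\mu(\hat0,x)=0$ for every $c\ne\hat0$; see the dual of \cite[Corollary 3.9.3]{St}. Applied to the interval $[B,B'']$ and $c=B+C$, it shows that each inner sum is zero. The last assertion follows because $\varepsilon_{\Rel(z')}$ fixes $\sigma^m[z']$.
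\end{proof}

\begin{remark}
The elements $\varphi_B$ are the counterparts of the idempotents $\varphi^G_{K,\kappa}$ of \cite[Section 3]{CM}, and Lemma~\ref{vanish} corresponds to the vanishing criterion proved there. In that setting the idempotents are built from inflation and deflation. A $\VIC(R)$-module has no deflation maps, and the $m$ additional coordinates take their place.
\end{remark}

\begin{theorem}\label{isolate}
Let $z\in E^n$ be a generating tuple and let $m=|\mathcal A|$. There is an element $\omega_z\in kG_{n+m}\varphi_{\Rel(z)}$ such that, for every generating tuple $z'\in E^n$,
\[
\omega_z\,\sigma^m[z']=\begin{cases}\alpha\zeta_z&\text{if }z'=\alpha z\text{ with }\alpha\in\Aut(E),\\0&\text{if }z'\notin\Aut(E)z.\end{cases}
\]
\end{theorem}

\begin{proof}
Put $B=\Rel(z)$. Both $B$ and $\Rel(z')$ have index $|E|$. By Lemma~\ref{vanish}, the element $\varphi_B$ kills $\sigma^m[z']$ unless $\Rel(z')=B$, that is, unless $z'\in\Aut(E)z$.

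The map $B'\mapsto B'z$ is an isomorphism from the lattice of submodules containing $B$ to the lattice of submodules of $E$. Since $\varepsilon_{B'}\sigma^m[z]=[z]\otimes e_{B'z}$, we get
\[
\varphi_B\,\sigma^m[z]=[z]\otimes\phi,\qquad\phi=\sum_{S\le E}\mu(0,S)\,e_S\in k[E^m].
\]
As $e_S\theta=0$ for $S\ne0$, we have $\theta\phi=\theta$. Write $\theta=\sum_wc_w[w]$, choose matrices $a_w$ with $a_wz=w$, and define
\[
\omega_z=\Big(\sum_wc_w\,t_{a_w}\Big)\varphi_B.
\]
Then $\omega_z\sigma^m[z]=[z]\otimes\theta\phi=\zeta_z$. The formula for $z'=\alpha z$ follows because $\Aut(E)$ commutes with $G_{n+m}$ and with $\sigma$.
\end{proof}

\section{Decomposing $\Vbar$, when $|R|\in k^\times$}

We now construct the simple objects, show that they are distinct, and prove the decomposition theorem. For $D\le E$, let $\Gamma=\Aut(E,D)$ be the group of automorphisms of $E$ that preserve $D$. It acts by automorphisms of $\VIC(R)$-modules on $F_{E,D}$, $J_{E,D}$ and $K_{E,D}$.

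\begin{defi}
Let $V$ be a finite-dimensional $k\Gamma$-module, and let $\Tr=\sum_{\gamma\in\Gamma}\gamma$ act diagonally on $J_{E,D}\otimes V$. We set
\[
I_{E,D,V}=(J_{E,D}\otimes V)^\Gamma,\qquad L_{E,D,V}=\Tr(K_{E,D}\otimes V)\subseteq I_{E,D,V}.
\]
\end{defi}

\begin{nothing}\label{props}
Each $J_E(n)$ is a free $k\Gamma$-module. This has the following consequences.
\begin{enumerate}
\item[(a)] The functor $V\mapsto I_{E,D,V}$ is exact, and $I_{E,D,k\Gamma}\cong J_{E,D}$.
\item[(b)] The map $\Tr:J_{E,D}\otimes V\to I_{E,D,V}$ is surjective. Hence $I_{E,D,V}/L_{E,D,V}$ is a quotient of $(J_{E,D}/K_{E,D})\otimes V$.
\item[(c)] Counting generating tuples by M\"obius inversion gives
\[
\dim_kI_{E,D,V}(n)=\frac{\dim_kV}{|\Gamma|}\sum_{E_1\le E}\mu(E_1,E)\,|E_1|^n.
\]
\item[(d)] For a generating tuple $z$ and any $j\ge0$, the map $v\mapsto\Tr(\sigma^j\zeta_z\otimes v)$ is injective. Indeed the elements $\gamma\sigma^j\zeta_z$, for $\gamma\in\Gamma$, have disjoint supports.
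\end{enumerate}
Since $L_{E,D,V}\subseteq K_{E,D}\otimes V$, Lemma~\ref{pad} shows that every submodule of $L_{E,D,V}$ is stable under $\sigma$, acting on the first factor. We write an element of $L_{E,D,V}(n)$ as $y=\sum_z[z]\otimes y(z)$, so that $y(\gamma z)=\gamma y(z)$.
\end{nothing}

\begin{lem}\label{extract}
Let $y\in L_{E,D,V}(n)$. Let $z_0\in E^n$ be a generating tuple, let $w\in D^r$ be a tuple whose entries generate $D$, and put $z=(z_0,w)$. Then
\[
\omega_z\,\sigma^m\iota^r(y)=\Tr(\zeta_z\otimes v),\qquad v=|D|^{-r}y(z_0).
\]
\end{lem}

\begin{proof}
Put $y'=\iota^r(y)$, so that $y'(z)=v$. By Theorem~\ref{isolate}, the left hand side is
\[
\sum_{\alpha\in\Aut(E)}\alpha\zeta_z\otimes y'(\alpha z).
\]
If $y'(\alpha z)\ne0$, then $\alpha w\in D^r$, and so $\alpha\in\Gamma$. For $\alpha\in\Gamma$ we have $y'(\alpha z)=\alpha v$.
\end{proof}

\begin{theorem}\label{simple}
If $V$ is a simple $k\Gamma$-module, then $L_{E,D,V}$ is a simple object of $\Vbar$. It agrees in large degrees with the submodule generated by any one of its nonzero homogeneous elements.
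\end{theorem}

\begin{proof}
By \ref{props}(d), the module $L_{E,D,V}$ is not negligible. Let $Y$ be a submodule containing a nonzero element $y$ of degree $n$, and choose $z_0$ with $y(z_0)\ne0$. Since $Y$ is stable under $\iota$, $\sigma$ and the groups $G_N$, Lemma~\ref{extract} gives $\Tr(\zeta_z\otimes v)\in Y$ for some $z$ and some $v\ne0$.

The map $\Tr$ commutes with $\sigma$ and with $G_N$. By Theorem~\ref{cyclic}, we get $\Tr(K_E(N)\otimes v)\subseteq Y_N$ for $N\gg0$. Moreover,
\[
\Tr(f\otimes\gamma v)=\Tr(\gamma^{-1}f\otimes v),
\]
and $K_E(N)$ is $\Gamma$-stable. As $V=k\Gamma v$, it follows that $Y_N=L_{E,D,V}(N)$ for $N\gg0$.
\end{proof}

\begin{prop}\label{distinct}
Let $V$ and $V'$ be simple. Then $L_{E,D,V}\cong L_{E',D',V'}$ in $\Vbar$ if and only if there is an isomorphism of pairs $(E,D)\cong(E',D')$ under which $V\cong V'$.
\end{prop}

\begin{proof}
The condition is clearly sufficient. Conversely, let $\Theta$ be an isomorphism between the truncations to degrees at least $n_0$. By Lemma~\ref{pad}, it commutes with $\sigma$ up to the nonzero scalar $|D|/|D'|$.

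Take $0\ne y\in L_{E,D,V}(n)$ with $n\ge n_0$, and choose $z=(z_0,w)$ as in Lemma~\ref{extract} with $y(z_0)\ne0$. Then $\omega_z\sigma^m\iota^r(y)\ne0$, and hence $\omega_z\sigma^m\iota^r\Theta(y)\ne0$. By Lemma~\ref{vanish}, some tuple $z'$ in the support of $\iota^r\Theta(y)$ satisfies $\Rel(z')\le\Rel(z)$. This tuple generates $E'$, and its last $r$ entries lie in $D'$. So $z'\mapsto z$ defines a surjection $\beta:E'\to E$ with $\beta(D')\supseteq D$. In particular $|E'|\ge|E|$ and $|D'|\ge|D|$. The reverse inequalities hold by symmetry, so $\beta$ is an isomorphism of pairs.

We identify the two pairs through $\beta$. Now $\Theta$ commutes with $\sigma$, and Lemma~\ref{extract} gives
\[
\Theta\,\Tr(\zeta_z\otimes v)=\Tr(\zeta_z\otimes v')
\]
for some nonzero $v\in V$ and $v'\in V'$. Let $\zeta$ be $\zeta_z$ padded to a large degree $N$. By Theorem~\ref{cyclic}, for each $\gamma\in\Gamma$ there is $\xi_\gamma\in kG_N$ with $\xi_\gamma\zeta=\gamma^{-1}\zeta$. Applying these elements shows that
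\[
\Theta\,\Tr(\zeta\otimes av)=\Tr(\zeta\otimes av')\qquad\text{for all }a\in k\Gamma.
\]
By \ref{props}(d), the vectors $v$ and $v'$ have the same annihilator in $k\Gamma$. Hence $V\cong V'$.
\end{proof}

\begin{theorem}[Generic decomposition]\label{main}
Let $R$ be a finite ring and let $k$ be a field with $|R|\in k^\times$.
\begin{enumerate}
\item[(1)] Every bounded $\VIC(R)$-module, and in particular every finitely generated one, has finite length in $\Vbar$. Its composition factors have the form $L_{E,D,V}$ with $V$ simple.
\item[(2)] The assignment $(E,D,V)\mapsto L_{E,D,V}$ induces a bijection from the isomorphism classes of triples, with $V$ a simple $k\Aut(E,D)$-module, to the isomorphism classes of simple objects of the generic category.
\item[(3)] In the Grothendieck group of finite length objects of $\Vbar$, the class of a bounded module is an integral linear combination of the classes $[I_{E,D,V}]$.
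\item[(4)] The same statements hold for finitely generated $\VI(R)$-modules, using only the triples with $D=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c\ge1$, let $\mathcal L_c$ consist of the objects of $\Vbar$ of finite length whose composition factors are modules $L_{E,D,V}$ with $V$ simple and $|E|<c$. This class is closed under subquotients and extensions. We show by induction on $|E|$ that $F_{E,D}\in\mathcal L_{|E|+1}$.

By Lemma~\ref{lower} and the inductive hypothesis, $F_{E,D}/K_{E,D}$ lies in $\mathcal L_{|E|}$. Hence so does $F_{E,D}/J_{E,D}$. By \ref{props}(b), we also have
\begin{equation}\label{triang}
I_{E,D,V}/L_{E,D,V}\in\mathcal L_{|E|}.
\end{equation}
If $V$ is simple, Theorem~\ref{simple} now gives $I_{E,D,V}\in\mathcal L_{|E|+1}$. By \ref{props}(a), a composition series of $k\Gamma$ gives a finite filtration of $J_{E,D}$ with quotients of this form. This completes the induction. Together with Lemma~\ref{bounded}, it proves (1).

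By Theorem~\ref{simple}, each $L_{E,D,V}$ with $V$ simple is isomorphic in $\Vbar$ to a cyclic module. So (2) follows from (1) and Proposition~\ref{distinct}. By (\ref{triang}) and induction on $|E|$, each $[L_{E,D,V}]$ is an integral combination of classes $[I_{E',D',V'}]$, which gives (3).

For (4), note that the $\VI(R)$-module represented by $d$ is $J_{R^{1\times d},0}$, and that the modules $L_{E,0,V}$ are $\VI(R)$-modules. By Lemma~\ref{lower}, the induction can be carried out among the pairs with $D=0$.
\end{proof}

\section{Applications}\label{apps}

We first determine the behaviour of a finitely generated module in large degrees, and then pass to symplectic groups and integral coefficients. Let $q_1,\dots,q_s$ be the orders of the simple $R$-modules. We call a function of $n$ an \emph{$R$-polynomial} if it is a polynomial in $q_1^n,\dots,q_s^n$ with rational coefficients. For example, $n\mapsto|E|^n$ is an $R$-polynomial for every $R$-module $E$.

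\begin{theorem}\label{dim}
Let $M$ be a bounded $\VIC(R)$-module, for instance a finitely generated $\VI(R)$- or $\VIC(R)$-module. There are finitely many $R$-modules $E_i$, finite-dimensional $k\Aut(E_i)$-modules $W_i$ and integers $a_i$ such that, for $n\gg0$,
\[
[M_n]=\sum_ia_i\Big[\big(J_{E_i}(n)\otimes W_i\big)^{\Aut(E_i)}\Big]
\]
in the Grothendieck group of finite-dimensional $kG_n$-modules. Moreover, $\dim_kM_n$ agrees with an $R$-polynomial for $n\gg0$.
\end{theorem}

\begin{proof}
The sequence of classes $[M_n]$, taken up to finitely many terms, is additive in $M$ and vanishes on negligible modules. By Theorem~\ref{main}(3), we may assume that $M=I_{E,D,V}$. The first claim is then Frobenius reciprocity, with $W$ induced from $V$ to $\Aut(E)$. The second is \ref{props}(c).
\end{proof}

\begin{nothing}{\bf Symplectic groups.}
Let $R$ be commutative. The objects of $\SI(R)$ are the standard symplectic modules $R^n\oplus R^n$, and its morphisms are the linear maps preserving the forms. The rule $(y,x)\mapsto y\oplus x^{\mathsf T}$ defines a functor $\VIC(R)\to\SI(R)$.

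A linear map $R^{2d}\to R^n\oplus R^n$ is a pair of $n\times2d$ matrices. Transposing the second matrix embeds the restriction to $\VIC(R)$ of a representable $\SI(R)$-module in $T_{R^{2d},R^{2d}}$. By Lemma~\ref{bounded}, every finitely generated $\SI(R)$-module therefore restricts to a bounded $\VIC(R)$-module. Theorems~\ref{main} and \ref{dim} give the following result.
\end{nothing}

\begin{coro}
Let $R$ be commutative and let $M$ be a finitely generated $\SI(R)$-module over $k$. Then $M$ has finite length modulo the modules that vanish in large degrees, and $\dim_kM(R^{2n})$ agrees with an $R$-polynomial for $n\gg0$.
\end{coro}

\begin{coro}
Let $M$ be a finitely generated $\VIC(R)$-module over $\Lambda=\ZZ[1/|R|]$. There are a finite set $Q$ of prime powers and $R$-polynomials $f_0$ and $f_t$, for $t\in Q$, such that
\[
M_n\cong\Lambda^{f_0(n)}\oplus\bigoplus_{t\in Q}(\ZZ/t)^{f_t(n)}\qquad(n\gg0).
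\]
\end{coro}

\begin{proof}
The rank of $M_n$ is the dimension of $\mathbb Q\otimes M_n$. The $\Lambda$-torsion submodule $T$ of $M$ is finitely generated by Theorem~\ref{noeth}, so it is killed by a single integer prime to $|R|$. For a prime $\ell$ not dividing $|R|$, the multiplicity of $\ZZ/\ell^j$ in $M_n$ is
\[
\dim_{\FF_\ell}\ell^{j-1}T_n/\ell^jT_n-\dim_{\FF_\ell}\ell^jT_n/\ell^{j+1}T_n.
\]
Theorem~\ref{dim} applies to the finitely many modules involved.
\end{proof}

\begin{remark}
The hypothesis $|R|\in k^\times$ cannot be dropped. If the characteristic of $k$ divides $|R|$, then $n\mapsto k\otimes_\ZZ R^n$ is a $\VI(R)$-module generated in degree one. Its dimension is a nonzero multiple of $n$, which is not eventually an $R$-polynomial.

Our results have two limitations. The degree from which the formulas hold is not made explicit, because Theorem~\ref{cyclic} uses noetherianity. Also, we have not classified the simple objects for $\SI(R)$.
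\end{remark}

\begin{example}
Let $R=E=\FF_q$, let $D=0$, and let $V$ be trivial. Then $L_{E,D,V}(n)$ consists of the elements with coefficient sum zero in the permutation module on the lines of $\FF_q^n$. Suppose that $k$ has positive characteristic $\ell$. For the infinitely many $n\ge3$ such that $\ell$ divides $(q^n-1)/(q-1)$, this module properly contains the trivial one. So a simple object of the generic category need not be irreducible in all large degrees.
\end{example}

\begin{example}
Let $R=E=\ZZ/p^2$, and let $k$ be algebraically closed of characteristic different from $p$. The only simple submodule of $E$ is $pE$. Averaging over $(pE)^n$ gives a decomposition
\[
J_E(n)\cong K_E(n)\oplus k[\FF_p^n\setminus\{0\}],
\]
compatible with $\Aut(E)=R^\times$. For a character $V$ of $R^\times$ and $n\ge1$, we obtain
\[
\dim_kL_{E,D,V}(n)=\frac{p^n-1}{p-1}\cdot\begin{cases}p^{n-1}-1&\text{if $V$ is trivial on }1+pR,\\p^{n-1}&\text{otherwise.}\end{cases}
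\]
The three choices $D=0$, $pE$ and $E$ give the same $kG_n$-module in every degree. By Proposition~\ref{distinct}, they nevertheless give three non-isomorphic simple objects. Thus the submodule $D$ records information held only by the transition maps.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBPSW} M. Barrero, T. Barthel, L. Pol, N. Strickland and J. Williamson, The spectrum of global representations for families of bounded rank and VI-modules, arXiv:2506.21525.

\bibitem{Bo} S. Bouc, Idempotents of double Burnside algebras, $L$-enriched bisets, and decomposition of $p$-biset functors, arXiv:1608.07927.

\bibitem{CE} A. R. Camina and D. M. Evans, Some cyclic permutation modules, Quart. J. Math. Oxford 42 (1991).

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, FI-modules over Noetherian rings, Geom. Topol. 18 (2014).

\bibitem{CM} O. Co\c{s}kun and R. Muslumov, A categorical decomposition of $\mathbb C^\times$-fibered $p$-biset functors, arXiv preprint, 2025.

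\bibitem{DG} A. Djament and T. Gaujal, Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique, preprint, 2024.

\bibitem{GW1} W. L. Gan and J. Watterlond, A representation stability theorem for VI-modules, Algebr. Represent. Theory 21 (2018).

\bibitem{GW2} W. L. Gan and J. Watterlond, Stable decompositions of certain representations of the finite general linear groups, Transform. Groups 23 (2018).

\bibitem{Gr} D. G. D. Gray, The structure of some permutation modules for the symmetric group of infinite degree, J. Algebra 193 (1997).

\bibitem{Ha} N. Harman, Virtual Specht stability for FI-modules in positive characteristic, J. Algebra 488 (2017).

\bibitem{Ja} G. D. James, \emph{Representations of General Linear Groups}, London Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.

\bibitem{Kn} F. Knop, Tensor envelopes of regular categories, Adv. Math. 214 (2007).

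\bibitem{Ku} N. J. Kuhn, Generic representation theory of finite fields in nondescribing characteristic, Adv. Math. 272 (2015).

\bibitem{N1} R. Nagpal, VI-modules in nondescribing characteristic, part I, Algebra Number Theory 13 (2019).

\bibitem{N2} R. Nagpal, VI-modules in non-describing characteristic, part II, J. Reine Angew. Math. 781 (2021).

\bibitem{PS1} A. Putman and S. V Sam, Representation stability and finite linear groups, Duke Math. J. 166 (2017).

\bibitem{PS2} A. Putman and S. V Sam, VIC-modules over noncommutative rings, Selecta Math. 28 (2022).

\bibitem{SS} S. V Sam and A. Snowden, Gr\"obner methods for representations of combinatorial categories, J. Amer. Math. Soc. 30 (2017).

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol. 1, second edition, Cambridge University Press, 2012.

\bibitem{Xu} P. Xu, The telescope conjecture for global representations and FI-modules, arXiv:2607.15586.

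\end{thebibliography}

\end{document}
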